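# Hermitian geometry and generating functions of black holes and gravitational instantons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the closed formula for the Kähler potential of black holes and gravitational instantons to four-dimensional Hermitian geometries that need be neither toric nor conformally Kähler. The potential becomes a pair of scalars obeying linear equations. Without assuming any symmetry, we then determine all solutions of axion-dilaton supergravity that are adapted to a complex structure. In the ungauged theory their metric, complex coordinates and potentials are derivatives of one generating function, and the same holds for conformally Kähler vacuum and aligned Einstein-Maxwell metrics. We obtain elementary Kähler potentials for instantons with any number of centres, a Newman-Janis shift for the potentials of Kerr-Sen, and complete supergravity instantons with only a circle symmetry.

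## Introduction

Many exact solutions of General Relativity carry a complex structure. Type D vacuum spacetimes are conformally Kähler in a complexified sense [1], and so are Riemannian Einstein metrics whose self-dual Weyl tensor is of type D [2]. Aksteiner and Araneda [3] used this to encode such solutions in a scalar. For conformally Kähler metrics with two commuting Killing fields, they expressed the Kähler potential as an integral of the two Hamiltonians. They also related the potentials of Schwarzschild and Kerr by a Newman-Janis shift [4]. Their formula needs the second Killing field, and it needs the metric to be known beforehand. It does not apply to the supergravity black holes of [5, 6], whose Hermitian structure they found not to be conformally Kähler.

The conformally Kähler field equations are now well understood. They reduce to the $SU(\infty)$ Toda equation in vacuum [7, 8] and in Einstein-Maxwell theory [9, 10], and they linearize when there is a second Killing field. This has led to classifications and new examples of toric instantons [11–14]. In this paper we remove both the second symmetry and the conformal Kähler condition, and we use the potentials to generate solutions.

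The Kerr-Sen black hole [6] illustrates the result. Its metric is

$$g=-\frac{\Delta}{W}(dt-a\sin^2\theta\,d\phi)^2+\frac{\sin^2\theta}{W}\big[a\,dt-(r^2+2br+a^2)d\phi\big]^2+W\Big(\frac{dr^2}{\Delta}+d\theta^2\Big),\tag{1}$$

where $W=r^2+2br+a^2\cos^2\theta$, $\Delta=r^2+2(b-M)r+a^2$, and $b$ measures the charge. We shall find that its fundamental 2-form is

$$\begin{gathered}\kappa=\frac{W}{r+ia\cos\theta}\big[dd^cL-(r+b-ia\cos\theta)\,dd^cK\big],\\ K=-\frac{r-ia\cos\theta}{2M}+\log\sin\theta,\qquad L=b\Big[\frac{r-ia\cos\theta}{2M}+\log\sin\theta\Big].\end{gathered}\tag{2}$$

For $b=0$ the second potential disappears, and $K$ is the Kerr potential of [3].

There are three general results. Eq. (7) gives such a pair of potentials for Hermitian metrics with one Killing field, without field equations. The system (13) describes all adapted solutions of gauged or ungauged axion-dilaton supergravity; here the Killing field is a consequence of the equations. Eq. (15) expresses the general adapted solution of the ungauged theory through derivatives of a single function.

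We use LeBrun's ansatz [15], Ward's transformation [16] as applied by Tod [8, 10], and the tau function of the Toda equation [17]. Linear supergravity systems over an Einstein-Maxwell base [18, 19] have a triangular structure similar to (13), and may share solutions with it. Related ansätze appear in generalized Kähler geometry [20]. To our knowledge, these works contain neither the classification nor the potentials given here.

## Complexified Hermitian geometry

We work locally with analytic fields. The formulas are written in Riemannian signature. They hold unchanged for complexified metrics, and hence for Lorentzian metrics with complex-valued $J$ as in [1, 3].

Let $(g,J)$ be Hermitian, with $\kappa=g(J\cdot,\cdot)$ and Lee form $\Theta$ defined by $d\kappa=\Theta\wedge\kappa$. We let $J$ act on 1-forms through the metric and put $d^c=Jd$, so that $dd^c=2i\partial\bar\partial$. In this section we assume only that, for some function $z$, the vector $\xi=J\,\mathrm{grad}\,z$ is a non-null Killing field preserving $J$.

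Choose holomorphic coordinates $s+i\tau$ and $w=x+iy$ with $\xi=\partial_\tau$, and put $V=|\xi|^{-2}$, $\eta=V\xi^\flat$. Then $Vdz+i\eta$ and $dw$ are orthogonal $(1,0)$-forms. The $(1,0)$-form $d(s+i\tau)-(Vdz+i\eta)$ annihilates $\xi$, so it is a multiple of $dw$. In the coordinates $(\tau,x,y,z)$ this gives

$$g=V^{-1}\eta^2+Vh,\quad h=dz^2+e^u(dx^2+dy^2),\quad V=s_z,\quad \eta=d\tau+s_ydx-s_xdy.\tag{3}$$

Conversely, any functions $u,s$ of $(x,y,z)$ with $s_z\ne0$ define such a geometry.

Let $*$ and $\Delta_h$ be the Hodge star and Laplacian of $h$. On $\xi$-invariant functions, the Laplacian of $g$ is $\Box=V^{-1}\Delta_h$. A 1-form $\alpha$ on the space of orbits defines the self-dual and anti-self-dual forms $\alpha^\pm=\alpha\wedge\eta\pm V{*\alpha}$. With $\sigma=Ve^udx\wedge dy$, we have $\kappa=(dz)^+=(dz)^-+2\sigma$. Differentiating $\eta$ and $\kappa$ gives

$$\begin{gathered}d\eta=*(dV+V^2q\,dz),\qquad \Theta=\nu\,dz,\qquad \nu:=\Box s,\\ q:=\frac{u_z-\nu}{V}=-\frac{e^{-u}(s_{xx}+s_{yy})+s_{zz}}{V^2}.\end{gathered}\tag{4}$$

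For an invariant function $K$, let $\varphi=K_z/V$. This is the derivative $K_s$ at fixed $w$. Then $d^cK=\varphi\eta+K_xdy-K_ydx$. Applying $d$ and substituting $K_z=V\varphi$, we get

$$dd^cK=(d\varphi)^-+(\Box K-\nu\varphi)\,\sigma.\tag{5}$$

Now take a solution $P$ of the linear equation below with $P_{zz}\neq0$, and form its Legendre pair:

$$P_{xx}+P_{yy}+e^uP_{zz}=0,\qquad K=P_z,\qquad L=zP_z-P.\tag{6}$$

Such solutions exist by the Cauchy-Kovalevskaya theorem. *As functions of the holomorphic coordinates, $K$ and $L$ determine the metric:*

$$\kappa=\frac{K_s\,dd^cL-L_s\,dd^cK}{K_s^2},\qquad z=\frac{L_s}{K_s}.\tag{7}$$

Indeed, (6) implies the three relations

$$L_z=zK_z,\qquad \Delta_hK=0,\qquad \Delta_hL=2K_z.$$

Using them in (5) gives $dd^cL-z\,dd^cK=\varphi(dz)^-+2\varphi\sigma=\varphi\kappa$, which is (7). Any pair obeying the three relations will do.

Suppose next that $z^{-2}\kappa$ is closed, so $\nu=2/z$. Every Kähler metric with a non-null Killing potential arises in this way, on calling that potential $-1/z$. If $K_z=V/z$, then (5) reads $z^{-2}\kappa=-dd^cK+(\Box K)\sigma$. Thus $(\Box K)\sigma$ is closed, and $e^u\Delta_hK$ is independent of $z$. Adding a function of $(x,y)$ to $K$ makes it vanish, and we obtain

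$$z^{-2}\kappa=-dd^cK,\qquad K=\int\frac{V}{z}\,dz,\qquad \Box K=0.\tag{8}$$

This is the case $L=s$ of (7). It shows that *the Kähler potential can be chosen to solve the wave equation of $g$*, whatever the field equations. If $\partial_y$ is a second Killing field, we can take $K=K(s,x)$. Its two derivatives are then the Hamiltonians, and (8) becomes the formula of [3], up to a constant factor.

We shall need the Ricci tensor of (3). With $\omega=*d\eta$, the standard reduction formulas along a Killing field (cf. [21]) are

$$\begin{gathered}2V^2\mathrm{Ric}(\xi,\xi)=\Delta_h\log V+V^{-2}|\omega|_h^2,\qquad \mathrm{Ric}(\xi,\cdot)|_{\xi^\perp}=\tfrac12*d(V^{-2}\omega),\\ \mathrm{Ric}|_{\xi^\perp}=\mathrm{Ric}_h-\frac{dV^2-\omega^2}{2V^2}-V^2\mathrm{Ric}(\xi,\xi)\,h.\end{gathered}$$

The Gauss-Codazzi equations for the level sets of $z$ give

$$\mathrm{Ric}_h=-dz\odot(du_z+\tfrac12u_z^2dz)-\tfrac12T(h-dz^2),\qquad T:=e^{-u}\big[u_{xx}+u_{yy}+(e^u)_{zz}\big],$$

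where $\odot$ is the symmetrized product. We insert $\omega=dV+V^2q\,dz$ and $u_z=\nu+Vq$, and use $d{*\omega}=0$. In terms of $\alpha=dq+\nu q\,dz$, the result is

$$\begin{gathered}V\,\mathrm{Ric}(\xi,\xi)=-\tfrac12\alpha_z,\qquad \mathrm{Ric}(\xi,\cdot)|_{\xi^\perp}=\tfrac12*(\alpha\wedge dz),\\ \mathrm{Ric}|_{\xi^\perp}=-V\,dz\odot\alpha+\tfrac12V\alpha_zh-dz\odot(d\nu+\tfrac12\nu^2dz)-\tfrac12T(h-dz^2).\end{gathered}$$

Write $(A\circ B)_{ab}=A_{ac}B_b{}^c$. The terms containing $\alpha$ are the components of $-\frac12\kappa\circ\alpha^-$, and $\kappa\circ(dz)^-=g-2V(h-dz^2)$. Hence

$$\mathrm{Ric}=-\frac{T}{4V}\,g-dz\odot\big(d\nu+\tfrac12\nu^2dz\big)-\tfrac12\,\kappa\circ\Big[dq+\Big(\nu q-\frac{T}{2V}\Big)dz\Big]^-.\tag{9}$$

The case $\nu=2/z$ is due to Araneda [9].

## Generating functions

*Field equations.* Consider gravity coupled to a dilaton $\Phi$, an axion $\chi$, and $n$ Maxwell fields $F^a=F^a_++F^a_-$, split into self-dual and anti-self-dual parts. A sum over $a$ is implied in quadratic expressions, and $|F|^2=\frac12F_{bc}F^{bc}$. With $\mu=\chi+e^{-\Phi}$ and $\lambda=\chi-e^{-\Phi}$, the Euclidean Lagrangian is

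$$\mathcal L=R+\frac{2\langle d\lambda,d\mu\rangle}{(\mu-\lambda)^2}+\lambda|F_+|^2-\mu|F_-|^2-2\Lambda,\qquad \Lambda=-\tfrac12p'(\mu)-\frac{p(\mu)}{\mu-\lambda}.\tag{10}$$

We allow any function $p$. The case $p=0$ is the ungauged axion-dilaton theory of heterotic string theory and $N=4$ supergravity. The case $p=2\mu/\ell^2$ is the gauged theory of the rotating black holes in [5], in another duality frame. To see this, apply $\zeta\mapsto(\zeta-1)/(\zeta+1)$ to $\lambda$ and $\mu$, which gives the usual potential $\Lambda=-\ell^{-2}(2+\cosh\Phi-\frac12\chi^2e^\Phi)$.

The field equations are

$$\mathrm{Ric}=-\frac{2\,d\lambda\odot d\mu}{(\mu-\lambda)^2}+(\mu-\lambda)F_+\circ F_-+\Lambda g,\tag{11a}$$

$$dF^a=0=dG^a,\qquad G^a:=\lambda F^a_++\mu F^a_-,\tag{11b}$$

$$\Box\mu-\frac{2|d\mu|^2}{\mu-\lambda}=\tfrac12(\mu-\lambda)^2|F_+|^2+p(\mu).\tag{11c}$$

The other scalar equation follows from these and the contracted Bianchi identity wherever $d\mu\ne0$.

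We call a solution *adapted* if it has a Hermitian structure such that

$$F^a\ \text{has type }(1,1),\qquad \Theta=\frac{2\,d\mu}{\mu-\lambda},\qquad |d\mu|^2\neq0.\tag{12}$$

For constant $\lambda$, the second condition is the conformal Kähler condition. In general it says that the Lee form of the string metric $e^\Phi g$ is $e^\Phi d\chi$. In other words, the torsion of the Bismut connection is the 3-form dual to the axion. A similar identification underlies the hidden symmetry of Kerr-Sen [22].

*The adapted solutions are precisely the metrics (3), with $\mu=z$, $\lambda=z-2/\Box s$ and $F^a=dd^cK^a$, for which*

$$u_{xx}+u_{yy}+(e^u)_{zz}=2e^u\big(p's_z+p\,\Delta_hs\big),\tag{13a}$$

$$K^a_{xx}+K^a_{yy}+(e^uK^a_z)_z=0,\tag{13b}$$

$$s_{xx}+s_{yy}+e^u\big(s_{zz}+K^a_zK^a_z+p\,s_z^2\big)=0,\tag{13c}$$

*with $p=p(z)$, $s_z\neq0$ and $\Box s\ne0$.*

We first show that there is a Killing field. A Hermitian surface has a torsion-free connection $D$ with $Dg=\Theta\otimes g$ and $DJ=0$ [23], namely

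$$D_AB=\nabla_AB-\tfrac12\big[\Theta(A)B+\Theta(B)A-g(A,B)\Theta^\sharp\big].$$

Its symmetrized Ricci tensor is $\mathrm{Ric}+\mathrm{sym}\nabla\Theta+\frac12\Theta\otimes\Theta$ plus a multiple of $g$. This tensor is known to be $J$-invariant, for the following reason. If $A,B$ have type $(1,0)$, the first Bianchi identity shows that $R^D(A,B)$ annihilates $T^{0,1}$. Being a skew endomorphism plus a scalar, it then acts on $T^{1,0}$ as a scalar. So the Ricci tensor of $D$ is skew on $T^{1,0}$, and likewise on $T^{0,1}$.

Put $z=\mu$ and $\nu=2/(z-\lambda)$, so that $\Theta=\nu\,dz$ and

$$d\nu+\tfrac12\nu^2dz=\frac{2\,d\lambda}{(z-\lambda)^2}.$$

It follows that $\mathrm{Ric}+2\,d\lambda\odot dz/(z-\lambda)^2+\nu\nabla dz$ is $J$-invariant. Since $F_+^a\propto\kappa$, eq. (11a) says that the sum of the first two terms is $J$-invariant. Hence so is $\nabla dz$.

For $Z=\mathrm{grad}\,z$ we have $DZ=\nabla Z-\frac12\Theta(Z)\,\mathrm{Id}$, which is therefore symmetric and commutes with $J$. Thus, for $\xi=JZ$, the endomorphism $D\xi$ is skew and commutes with $J$. This gives $\mathcal L_\xi J=0$ and $\mathcal L_\xi g=\Theta(\xi)g=0$. The metric therefore has the form (3), and (4) gives $\nu=\Box s$.

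Next consider (11b), omitting the index $a$. Define $\varphi$ by $F_+=-\frac12\nu\varphi\kappa$. Then $G=zF+\varphi\kappa$, so Maxwell's equations are

$$dF=0,\qquad dz\wedge F+d(\varphi\kappa)=0.$$

Wedging the second with $dz$ gives $\xi(\varphi)=0$. The form $(d\varphi)^--\nu\varphi\sigma$ solves the second equation and has the same self-dual part as $F$. Wedging with a non-null 1-form is injective on anti-self-dual forms, so

$$F=(d\varphi)^--\nu\varphi\sigma,\qquad F_-=\big(d\varphi+\tfrac12\nu\varphi\,dz\big)^-.$$

Choose $K$ with $K_z=V\varphi$. By (5), $F=dd^cK-(\Box K)\sigma$. As in the derivation of (8), $dF=0$ holds exactly when $K$ can be chosen with $\Box K=0$. This is (13b).

Since $\Box z=u_z/V$ and $|dz|^2=1/V$, eq. (11c) reads $q=\varphi^a\varphi^a+p$. By (4), this is (13c).

Finally, the middle term of (9) equals the scalar term in (11a), and

$$(\mu-\lambda)F_+\circ F_-=-\tfrac12\kappa\circ\big[d(\varphi^a\varphi^a)+\nu\varphi^a\varphi^a\,dz\big]^-.$$

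What remains of (11a) is

$$-\frac{T}{4V}\,g-\tfrac12\Big(p'+\nu p-\frac{T}{2V}\Big)\kappa\circ(dz)^-=-\tfrac12(p'+\nu p)\,g.$$

Its trace and its trace-free part both say $T=2V(p'+\nu p)$, which is (13a). The same computations show that every solution of (13) satisfies (11) and (12).

Note also that $G^a=dd^cL^a$. The potentials in (7) are thus those of a Maxwell field and its dual.

*A single scalar.* For $p=0$, eq. (13a) is the Toda equation, and the other two equations are linear and can be solved in turn. In fact they are its first and second variations. Consider

$$\mathcal F_{xx}+\mathcal F_{yy}+\exp(\mathcal F_{zz})=0,\tag{14}$$

for a function $\mathcal F$ that also depends on parameters $t^0,\dots,t^n$. Write $\partial_a=\partial/\partial t^a$. *The general solution of (13) with $p=0$, together with its dual potentials, is*

$$u=\mathcal F_{zz},\qquad K^a=\partial_a\mathcal F_z,\qquad L^a=\partial_a(z\mathcal F_z-\mathcal F),\qquad s=\Big(\partial_0+\sum_{a=1}^n\partial_a^2\Big)\mathcal F,\tag{15}$$

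*evaluated at $t=0$.* By (3), this gives all the fields and the holomorphic coordinates without any integration.

To check (15), differentiate (14). Two $z$-derivatives give (13a). One $t^a$-derivative shows that $P^a=\partial_a\mathcal F$ solves (6), which implies (13b). The operator $\partial_0+\sum\partial_a^2$ gives (13c).

Conversely, take a solution of (13) and choose $\mathcal F^0$ with $\mathcal F^0_{zz}=u$. The left side of (14) is then affine in $z$, and it can be removed by solving two Poisson equations in $(x,y)$. In the same way we find solutions $P^a$ of (6) with $P^a_z=K^a$. Now solve (14) by the Cauchy-Kovalevskaya theorem, with the Cauchy data of $\mathcal F^0+t^aP^a+t^0s$ on a surface $x=\text{const}$. At $t=0$, the functions $\mathcal F$, $\partial_a\mathcal F$ and $(\partial_0+\sum\partial_a^2)\mathcal F$ have, in turn, the same equations and data as $\mathcal F^0$, $P^a$ and $s$. By uniqueness they coincide.

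*The conformally Kähler case.* Let $z^{-2}g$ be Kähler, with $|dz|^2\neq0$, and let the Ricci tensor of $g$ be $J$-invariant. The argument above, with $\lambda=0$, gives the Killing field. The Einstein-Maxwell equations without cosmological constant amount to $R=0$ [9], which by (9) is $T=0$. The harmonic potential (8) is then a first variation, and the general solution comes from a one-parameter family of solutions of (14):

$$K=\mathcal F_{zt},\qquad s=z\mathcal F_{zt}-\mathcal F_t.\tag{16}$$

Here we used that $s-L$ is a harmonic function of $(x,y)$, which can be absorbed in $P$. In particular, Tod's second harmonic function [10], also used in [13], is the Kähler potential.

By (9), the metric is Ricci-flat when in addition $q=2M/z^2$ for a constant $M$. We take $M\neq0$, which excludes only half-flat metrics. Then $V/z=(zu_z-2)/2M$. The family $e^{2t}\mathcal F(x,y,e^{-t}z)+tz^2$ solves (14), so $P=2\mathcal F-z\mathcal F_z+z^2$ solves (6). Since $P_{zz}=2-zu_z$, we conclude that *every such vacuum metric has*

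$$K=\frac{z\mathcal F_{zz}-\mathcal F_z-2z}{2M}.\tag{17}$$

*Two Killing fields.* If $u,K^a,s$ are independent of $y$, the family (15) can be made explicit. Put $v=\mathcal F_{zx}$, and assume that the Hessian determinant $-(u_x^2+e^uu_z^2)$ of $\mathcal F_z$ is non-zero. The Legendre transform $U(u,v)$ of $\mathcal F_z$ then obeys $U_{uu}+e^uU_{vv}=0$. This is the axisymmetric Laplace equation in $\rho=e^{u/2}$, $\zeta=v/2$ [16].

For a solution $f$ of this equation, define its conjugate by $df^*=f_u\,dv-e^uf_v\,du$. Then

$$z=U_u,\quad x=U_v,\qquad \mathcal F_z=zu+xv-U,\qquad \mathcal F_x=zv-xe^u-U^*.\tag{18}$$

Indeed, these give $d\mathcal F_z=u\,dz+v\,dx$ and $d\mathcal F_x=v\,dz-e^udx$, and hence (14).

Replace $U$ by $U-t^0H-t^aK^a$, with $H$ and $K^a$ axisymmetric and harmonic. The last two expressions in (18) are stationary in $(u,v)$, so their $t^a$-derivatives are $K^a$ and $K^{a*}$. Also $\partial_a(u,v)=(U'')^{-1}\nabla K^a$, where $U''$ is the Hessian. Hence

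$$V=H+\nabla K^a\cdot(U'')^{-1}\nabla K^a,\qquad s_x=H^*+\nabla K^{a*}\cdot(U'')^{-1}\nabla K^a.\tag{19}$$

This gives the general $y$-independent solution with $p=0$ in terms of $n+2$ harmonic functions on $\mathbb R^3$.

## Black holes and instantons

*Multi-centre vacuum metrics.* By (17) and (18), a toric conformally Kähler vacuum metric has

$$2MK=U-\rho U_\rho-\zeta U_\zeta.$$

The ALF metrics, allowing conical singularities, were classified in [11]. They have

$$U=A\log\rho^2+\sum_ja_j\big[2d_j-(\zeta-\zeta_j)l_j\big],\qquad d_j^2=\rho^2+(\zeta-\zeta_j)^2,\qquad l_j=\log\frac{d_j+\zeta-\zeta_j}{d_j-\zeta+\zeta_j}.$$

Each bracket is homogeneous of degree one in $(\rho,\zeta-\zeta_j)$, and its $\zeta$-derivative is $-l_j$. Up to a constant, therefore,

$$K=\frac1{2M}\Big[A\log\rho^2+\sum_ja_j\zeta_j\,l_j\Big].\tag{20}$$

The Kerr and Chen-Teo instantons have two and three centres, while (20) holds for any number. As a check, $A=M$, $a_j=\frac12$, $\zeta_j=\pm M$ gives the Schwarzschild potential $\log[(r-2M)\sin\theta]$ of [3].

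*Supergravity black holes.* After complex rescalings of the coordinates, the class of [5] considered in [3] is

$$g=W\Big(\frac{dr_1^2}{X_1}+\frac{dr_2^2}{X_2}\Big)+\frac{X_1(d\tau+W_2dy)^2+X_2(d\tau+W_1dy)^2}{W},\qquad W=W_1-W_2,\tag{21}$$

where $X_i,W_i$ are arbitrary functions of $r_i$. It has the form (3) with

$$z=r_1+r_2,\quad e^u=X_1X_2,\quad dx=\frac{dr_2}{X_2}-\frac{dr_1}{X_1},\quad ds=\frac{W_1dr_1}{X_1}-\frac{W_2dr_2}{X_2}.$$

Put $X=X_1+X_2$ and $\bar z=r_1-r_2$. Then $\partial_z=X^{-1}\sum X_i\partial_{r_i}$ and $\Delta_h=X^{-1}\sum\partial_{r_i}X_i\partial_{r_i}$. For any constant $\delta$, define

$$K=\int\frac{r_1-\delta}{X_1}dr_1-\int\frac{r_2+\delta}{X_2}dr_2,\qquad L=\int\frac{(r_1-\delta)^2}{X_1}dr_1-\int\frac{(r_2+\delta)^2}{X_2}dr_2.\tag{22}$$

These have $K_z=(\bar z-2\delta)/X$ and obey the three relations below (7). So (7) holds throughout this class. For $W_i=r_i^2$ and $\delta=0$, we have $L=s$, and $K$ is the Plebański-Demiański potential of [3].

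The black holes of [5] have $W_i=r_i^2-b_i^2$ and

$$X_1=\epsilon r_1^2-2m_1r_1+c_1+W_1^2/\ell^2,\qquad X_2=-\epsilon r_2^2+2m_2r_2+c_2-W_2^2/\ell^2.$$

With $b^2=b_1^2-b_2^2$, we get $W=z\bar z-b^2$, $\Delta_hs=2\bar z/X$ and $\lambda=b^2/\bar z$. Moreover $T=(X_1''+X_2'')/X=(4W+8z\bar z)/(\ell^2X)$, so (13a) holds with $p=2z/\ell^2$. From (4), $W^2q=W(X_1'+X_2')-2\bar zX$, and (13c) becomes

$$X^2K^a_zK^a_z=2(m_1+m_2)\bar z^2-2(\epsilon b^2+c_1+c_2)\bar z+2(m_1-m_2)b^2.\tag{23}$$

The right side is a sum of two squares of complex linear functions of $\bar z$. Two linear combinations of the potentials $K$ in (22) therefore solve it, and these metrics are adapted solutions.

*Newman-Janis shifts.* The Kerr-Sen metric (1) is (21) with $\tau=it$, $y=-i\phi/a$ and

$$r_1=r+b,\quad r_2=-ia\cos\theta,\quad X_1=\Delta,\quad W_1=\Delta+2Mr,\quad W_2=-X_2=a^2\sin^2\theta.$$

The right side of (23) is $2M(\bar z-b)^2$. A single Maxwell field $\sqrt{2M}\,dd^cK$, with $\delta=b/2$, thus suffices.

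Let $I=\int r\,dr/\Delta$. Up to constants, $s=z+2MI$ and

$$K=I+\log\sin\theta-\tfrac12bx,\qquad L=s-bI+b\log\sin\theta+(a^2-\tfrac14b^2)x.$$

The functions $s$ and $x$ are annihilated by $dd^c$. Dropping them, and using $\varphi=(\bar z-b)/W$ in $\varphi\kappa=dd^cL-z\,dd^cK$, we obtain (2).

Both potentials in (2) follow from those of the static black hole by $r\to r-ia\cos\theta$. This extends the observation of [3] to Kerr-Sen, whose metric is known to arise from the Newman-Janis algorithm [24].

The duality transformation $\zeta\mapsto(\zeta+b)/(\zeta-b)$ of $\lambda,\mu$ takes us to Sen's frame. It gives $e^{-\Phi}=W/(r^2+a^2\cos^2\theta)$ and a Maxwell field proportional to $dd^c(L-bK)\propto d\xi^\flat$.

*Instantons with one Killing field.* Take $p=0$ and the Toda solution $e^u=4(z^2-m^2)/(1+|w|^2)^2$, with $z\geq m>0$. Then $h=dz^2+(z^2-m^2)g_S$, where $g_S$ is the unit sphere. Choose $N$ distinct centres at radii $z_j>m$, in arbitrary directions. Let $\gamma_j$ be the angle on the sphere measured from the $j$-th direction, and now put

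$$d_j^2=z^2+z_j^2-2zz_j\cos\gamma_j-m^2\sin^2\gamma_j.$$

For $2\beta\in\mathbb Z$ and $S=\log(1+|w|^2)$, define

$$\begin{aligned}K&=\log(z-m)+\beta\log(z+m)-(1+\beta)S,\\ L&=(1+\beta)z+m\log(z-m)-\beta m\log(z+m)+(1-\beta)mS,\\ s&=z+\log(z-m)+\beta^2\log(z+m)+\sum_j\log(d_j+z-z_j\cos\gamma_j)+(N-2\beta)S.\end{aligned}\tag{24}$$

Since $\Delta_SS=1$ for the Laplacian $\Delta_S$ of the sphere, $K$ and $L$ obey the three relations below (7). We also have

$$V=1+\frac1{z-m}+\frac{\beta^2}{z+m}+\sum_j\frac1{d_j}.$$

Introduce Weyl coordinates $\rho=\sqrt{z^2-m^2}\sin\gamma_j$, $\zeta=z\cos\gamma_j-z_j$ about the $j$-th axis. Then $d_j^2=\rho^2+\zeta^2$ and $h=h_0+f\rho^2(d\rho^2+d\zeta^2)$, with $h_0$ flat and $f$ smooth near the centre. Hence $*d(1/d_j)$ is the same for $h$ as for $h_0$, and $1/d_j$ is harmonic.

Eq. (13c) is equivalent to $\Delta_Ss+(z^2-m^2)(V_z+K_z^2)=0$. The left side is independent of $z$, because each $1/d_j$ is harmonic and the radial terms contribute the constant $2\beta$. It vanishes at $z=m$, where $d_j+z-z_j\cos\gamma_j=(z_j+m)(1-\cos\gamma_j)$ and $\Delta_S\log(1-\cos\gamma_j)=-1$. So (24) is a solution, and its dilaton is

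$$e^\Phi=\nu=u_z-\frac{K_z^2}{V}=\frac{2z\big(1+\sum_j1/d_j\big)+(1-\beta)^2}{(z^2-m^2)V}>0.\tag{25}$$

*These solutions are smooth and complete when $\tau$ has period $4\pi$.* To see this, note that $d\eta=*(dV+K_z^2dz)$ is smooth up to $z=m$. Its flux is $8\pi\beta$ there and $-4\pi$ around each centre, so $\eta$ is a connection on a circle bundle.

At $z=m$, put $z=m+\varrho^2/4$. The metric is $d\varrho^2+\frac14\varrho^2\eta^2+2m\,g_S$, plus smooth tensors built from $\varrho^2$, $\varrho\,d\varrho$ and $\varrho^2\eta$ that vanish at $\varrho=0$. This is a smooth bolt.

At a centre, $V-1/d_j$ and $\eta-\eta_0$ are smooth on $\mathbb R^3$, where $\eta_0$ is the Hopf connection. Let $\varrho_1,\varrho_2$ be the moduli of the coordinates of $\mathbb C^2$, with $\zeta+i\rho=\frac14(\varrho_1+i\varrho_2)^2$. Then $h_0/d_j+d_j\eta_0^2$ is the Euclidean metric. The rest of $g$ is built from $d_j$, $d_j\eta_0$, tensors pulled back from $\mathbb R^3$, and

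$$\rho^2(d\rho^2+d\zeta^2)/d_j=\tfrac14\varrho_1^2\varrho_2^2(d\varrho_1^2+d\varrho_2^2).$$

All of these are smooth, and the correction vanishes at the origin. So each centre is a smooth nut.

The scalars are smooth by (25). The field $F=d(K_z\eta/V)-(1+\beta)\mathrm{vol}_S$ is smooth as well, since $\eta/V$ is smooth at the nuts and $K_z/V=1+O(z-m)$ at the bolt. The complex structure extends because it is parallel for the smooth connection $D$.

As $z\to\infty$, we have $V\to1$ and $d\eta\to(2\beta-N)\mathrm{vol}_S$. The metric is therefore complete and ALF, and asymptotically flat if $N=2\beta$. Also $\lambda\to-\frac12(1+\beta)^2$, so $\lambda$ is bounded. For $c<\inf\lambda$, the duality transformation $\zeta\mapsto-1/(\zeta-c)$, $F\mapsto G-cF$ is regular everywhere. It makes both scalars asymptotically constant and keeps the dilaton real.

The Euler number is $N+2$. For $N\geq1$, $\nu$ depends on the angles, so $d\Theta\ne0$ and the structure is not conformally Kähler. A Killing field preserving the solution preserves $z$ and $J$, and so descends to a rotation of the sphere fixing the centres. If the centres do not lie on one axis, it is a multiple of $\xi$. By contrast, Ricci-flat Hermitian non-Kähler ALF instantons are toric and form a finite list of families [11, 25].

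Bossard and Katmadas [19] earlier added nuts to a bolt over the same $h$, in Einstein-Maxwell theory. Their metrics have

$$V=\frac{z+m_-}{2(z^2-m^2)}\Big[z+m_++\sum_jc_j\frac{zz_j-m^2\cos\gamma_j}{d_j}\Big].$$

They are of the form (3), and one chiral part of their Maxwell field is proportional to $(z+m_-)^{-2}\kappa$. They are thus conformally Kähler, but generically not toric. Applying (8) with $z+m_-$ in place of $z$, and putting $d_j^\pm=z_j\mp m\cos\gamma_j$, we find

$$4K=\sum_\pm\Big[\Big(1\pm\frac{m_+}{m}\Big)\log(z\mp m)+\sum_jc_j\log\frac{d_j+z\mp m-d_j^\pm}{d_j+z\mp m+d_j^\pm}\Big]-2S.\tag{26}$$

The $z$-derivative of the last logarithm is $d_j^\pm/[(z\mp m)d_j]$, which gives $K_z=V/(z+m_-)$. The $z$-independent quantity $(z^2-m^2)\Delta_hK$ tends to zero as $z\to\infty$, so $K$ is harmonic as required.

## Discussion

The potential of [3] is a special case of the pair (7), which needs one Killing field and no conformal Kähler condition. On shell, the potentials are variations of a Toda tau function, and they generate the solution through (15). This extends the vacuum and Einstein-Maxwell reductions of [7–10] to supergravity. Eqs. (24) and (26) give elementary potentials for instantons without toric symmetry.

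The classification is local, and it concerns solutions satisfying (12). We do not claim that every Hermitian solution does so. The formulas (15)–(17) are explicit only when $\mathcal F$ is, as in the toric case, where the equations are linear. For $p\neq0$ we have the system (13) and the potentials (7), but no analogue of (14).

Finding such an analogue would bear on the construction of Hermitian Einstein metrics with a cosmological constant. It would also be natural to use (19) for a global classification of toric supergravity instantons, along the lines of [11, 13].
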